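\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{microtype}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}

\title{\bf Weighted EF1 for Mixed Manna from One Picking Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Teh and, independently, Lin, Liu, Tao, and Zhou recently proved that indivisible mixed manna can always be divided among agents with additive valuations and arbitrary positive entitlements so that the outcome is weighted envy-free up to one item (WEF1), and that this takes polynomial time. We give a short proof of the full theorem that relies on no earlier result. Both known proofs preprocess the items and then combine two picking sequences, one for goods and one for chores. We run a single sequence on the original items: an agent of entitlement $w$ picks at the integer multiples of $1/w$, and the clock may start before time zero. Either the outcome is WEF1, by integrating one inequality, or one of the picks reveals a set of items that can be merged, and induction applies.
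\end{abstract}

\section{Introduction}\label{sec:introduction}

Suppose that the partners of a medical practice own unequal shares of it and must divide consulting rooms, equipment, weekend shifts, and the supervision of trainees. Everyone wants a good room and nobody wants a weekend shift, while a trainee is a pleasure for one partner and a burden for another. None of these items can be split. In what sense can the division still respect the partners' shares?

This is a problem of fair division with a \emph{mixed manna}, meaning that values may have either sign, and with unequal \emph{entitlements}. Ideally, no agent would prefer another agent's bundle to her own once each bundle's value is divided by its owner's entitlement. A single desirable item already makes this impossible. The standard relaxation, \emph{weighted envy-freeness up to one item} (WEF1), tolerates envy that disappears when one item is deleted from one of the two bundles being compared.

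Whether WEF1 can always be achieved for mixed manna was left open by \citet{GS24}. In September 2026, \citet{Teh26} and \citet{LLTZ26} independently showed that it can, in polynomial time. Both proofs start by grouping the items into bundles with special properties. They then bring in a picking sequence for goods and another for chores, and show how the two can be used together. We ask how much of this structure the theorem needs, and find that one picking sequence and an induction are enough.

\subsection{Our Results}\label{subsec:results}

We reprove the main theorem of \citet[Theorem~3.1]{Teh26} at full strength: any number of agents, arbitrary additive values, arbitrary positive entitlements, all items assigned, and polynomial time (Theorem~\ref{thm:main}). The proof consists of two lemmas, each of which removes a part of the earlier arguments.

\paragraph{1. One picking sequence serves both goods and chores.}
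Give agent $i$, whose entitlement is $w_i$, a turn at time $r/w_i$ for every integer $r$, including negative $r$. The known sequences for chores and for goods are the two halves of this schedule, overlapping at time zero. On this common clock, fairness comes from a single comparison: an agent likes her own latest pick at least as much as another agent's next pick. Integrating it over negative times gives WEF1 with a chore deleted, and integrating it over positive times gives WEF1 with a good deleted (Lemma~\ref{lem:picking}). This replaces the guarantee for goods, the guarantee for chores, and the argument that combines them.

\paragraph{2. No preprocessing is needed.}
We run the sequence on the instance as given. It can fail only if some agent assigns nonnegative value to a pick that contains a chore. In that event, we turn part of this pick into one ordinary item and apply the theorem to the smaller instance (Lemma~\ref{lem:merging}). The induction works because we prove slightly more than WEF1: an item that somebody values nonnegatively always goes to such an agent. We therefore never maintain a family of bundles, and have no invariant or terminal property of such a family to establish.

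\paragraph{Paper outline.}
Section~\ref{sec:model} fixes the notation, Section~\ref{sec:wef1} contains the entire proof, and Section~\ref{sec:conclusion} closes with some remarks.

\subsection{Related Work}\label{subsec:related}

The surveys \citep{LLSW24,Suksompong25} cover mixed and weighted fair division. Here we describe the earlier proofs and identify the ideas that we take from them.

\paragraph{Special cases.}
Polynomial-time WEF1 algorithms are due to \citet{CISZ21} for goods, and to \citet{WZZ25} and \citet{SHY24} for chores. Mixed manna with equal entitlements was treated in \citep{ACIW22,BSV21}. With unequal entitlements, \citet{GS24} settled the case of two agents and obtained a weaker guarantee, up to one transfer, in general.

\paragraph{The two earlier proofs.}
\citet{Teh26} merges items by two rules and then branches on whether at least as many chores as agents remain. One branch requires a strengthened, two-sided analysis of the picking sequence for chores. The other applies two further bundling rules and reduces to the goods theorem by means of dummy items.

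The proof of \citet[Section~3]{LLTZ26} is the closest to ours. It uses four procedures: a construction of \emph{meta-goods}, a forward picking sequence, a reversed picking sequence, and an allocation procedure that combines them. The construction repeatedly finds, over all agents and chores, a shortest list of meta-goods that compensates for a chore. It preserves a one-item deletion property of all meta-goods and continues until every chore outweighs every collection of them.

\paragraph{Bundling.}
Merging chores with goods, and using minimality to pass from deleting a bundle to deleting an item, come from \citet{ALMS25}; see also \citep{ABLMSTW26,LMS26}. Our merging step is a variant of one iteration of Algorithm~1 in \citet{LLTZ26}, and inequality~\eqref{eq:minimal} has a counterpart in their analysis. The same authors let an agent take a chore together with the meta-goods that she values nonnegatively, as our rule (P1) does with goods. For the case of few chores, that move also occurs in \citep{ABLMSTW26,Teh26}.

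\paragraph{Picking sequences.}
Up to tie-breaking, our turns at nonnegative times form the weighted picking sequence of \citet{CISZ21}, and our turns at nonpositive times form the reversed sequence of \citet{WZZ25}. Analyzing such sequences by integration is an idea of \citet{LLW22} and \citet{WZZ25}. Assigning chores before goods and allowing agents to pass are features of the double round-robin algorithm \citep{ACIW22}, and passing is used with weights in \citep{GS24}. Our contribution is the common clock and the induction, which together make the remaining machinery unnecessary.

\section{Model and Fairness Notion}\label{sec:model}

In an instance $\I$, a set $M$ of $m$ indivisible items is to be divided among the agents $N=\{1,\dots,n\}$. Agent $i$ has an entitlement $w_i>0$ and a real value $v_i(o)$ for each item $o$, and she values a set $S$ at $v_i(S)=\sum_{o\in S}v_i(o)$. Claims about running time assume rational inputs written in binary. An \emph{allocation} $A=(A_1,\dots,A_n)$ partitions $M$ into possibly empty bundles, so every allocation is complete.

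We use \emph{chore} only for an item that is negative for every agent, and call every other item a \emph{good}. (These are the objective chores and the subjective items of \citep{Teh26}.) Thus a good may be negative for some agents. A set of items is \emph{acceptable} if some agent values it nonnegatively.

\begin{definition}[WEF1 \citep{GS24}]\label{def:wef1}
An allocation $A$ is \emph{WEF1} if each \emph{observer} $i\in N$ and each \emph{recipient} $j\in N$ satisfy one of these conditions:
\begin{enumerate}[(i)]
    \item $v_i(A_i)/w_i\ge v_i(A_j)/w_j$;
    \item $v_i(A_i)/w_i\ge v_i(A_j\setminus\{o\})/w_j$ for an item $o\in A_j$ with $v_i(o)>0$;
    \item $v_i(A_i\setminus\{o\})/w_i\ge v_i(A_j)/w_j$ for an item $o\in A_i$ with $v_i(o)<0$.
\end{enumerate}
\end{definition}

An allocation is \emph{sign-respecting} if every good belongs to an agent who values it nonnegatively.

\section{A Polynomial-Time WEF1 Algorithm with One Picking Sequence}\label{sec:wef1}

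We prove the theorem of \citet{Teh26} and \citet{LLTZ26} in the following form, which is suited to induction.

\begin{theorem}\label{thm:main}
For all additive valuations and all positive entitlements, there is a complete allocation that is WEF1 and sign-respecting. Such an allocation can be found in polynomial time.
\end{theorem}

Section~\ref{sec:picking} defines the picking sequence and isolates the only way in which it can fail. Section~\ref{sec:merging} turns a failure into a smaller instance, and Section~\ref{sec:complete} carries out the induction.

\subsection{A Picking Sequence Through Time Zero}\label{sec:picking}

For every integer $r$, agent $i$ has a \emph{turn} $(i,r)$ at time $r/w_i$. Order the turns by time, breaking ties by agent index. Exactly $n$ turns take place at time $0$.

Let $k$ be the number of chores. We \emph{play}, in order, the last $\max\{k-n,0\}$ turns of negative time and then all turns of nonnegative time. At a played turn $(i,r)$, agent $i$ takes a \emph{lot} $L_i(r)$ from the remaining items:
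\begin{enumerate}[(P1)]
    \item If a chore remains, she takes her favorite remaining chore together with all remaining goods that she values nonnegatively.
    \item Otherwise, she takes her favorite among the remaining goods that she values nonnegatively, or nothing if there is no such good.
\end{enumerate}
Under (P1) she thus obtains a most valuable available set with exactly one chore, and under (P2) a most valuable available set with at most one item. For an unplayed turn, put $L_i(r):=\varnothing$. Let $A_i:=\bigcup_r L_i(r)$. We record two observations.

\begin{enumerate}[(a)]
    \item Rule (P1) is used at exactly the first $k$ played turns. Hence it is never used after time $0$. If a turn of negative time is played, then (P1) is used at every played turn of time at most $0$.
    \item One of the $m+1$ disjoint lots $L_i(0),\dots,L_i(m)$ is empty. From that turn on, only goods that are negative for $i$ remain, and she takes nothing. As this happens to every agent, all items are taken. So $A$ is an allocation, and the rules make it sign-respecting. Turns with $r<-m$ are unplayed, so $L_i(r)=\varnothing$ whenever $|r|>m$.
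\end{enumerate}

\begin{lemma}\label{lem:picking}
If no lot containing a chore is acceptable, then $A$ is WEF1.
\end{lemma}

\begin{proof}
Fix an observer $i$ and a recipient $j\ne i$. For a real number $t$, put
\[
    r=\lfloor w_it\rfloor
    \quad\text{and}\quad
    s=\lfloor w_jt\rfloor+1,
    \qquad\text{so that}\qquad
    \frac{r}{w_i}\le t<\frac{s}{w_j}.
\]
At time $t$, then, $(i,r)$ is the latest turn of $i$ and $(j,s)$ is the next turn of $j$. As $t$ varies, $r$ takes each integer value on an interval of length $1/w_i$, and $s$ does so on an interval of length $1/w_j$. The conditions $t<0$, $r<0$, and $s\le0$ are equivalent. We will verify and integrate the inequality
\begin{equation}\label{eq:next}
    v_i(L_i(r))\ge v_i(L_j(s))
\end{equation}
on one half of the time axis. By (b), both sides are step functions of $t$ with bounded support.

\medskip\noindent
\textbf{Case 1: the lot $L_i(0)$ contains a chore $c$.}
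Every item left after turn $(i,0)$ is negative for $i$. Her later lots are therefore empty, since they are taken under (P2). Moreover, she values every lot at most $0$: a lot taken under (P1) is not acceptable, and a lot taken under (P2) comes after $(i,0)$.

Let $t<0$. If $(i,r)$ is unplayed, then \eqref{eq:next} holds because its left side is $0$. If $(i,r)$ is played, then by (a) both $(i,r)$ and the later turn $(j,s)$ use (P1). So $L_j(s)$ is a set with exactly one chore that was available at $(i,r)$, and \eqref{eq:next} holds again. Integrating over $t<0$ gives the middle inequality in
\[
    \frac{v_i(A_i\setminus\{c\})}{w_i}
    \ \ge\ \frac1{w_i}\sum_{r<0}v_i(L_i(r))
    \ \ge\ \frac1{w_j}\sum_{s\le0}v_i(L_j(s))
    \ \ge\ \frac{v_i(A_j)}{w_j}.
\]
The first inequality holds because the goods in $L_i(0)$ are nonnegative for $i$, and the last because no lot is positive for her. This is condition (iii).

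\medskip\noindent
\textbf{Case 2: the lot $L_i(0)$ contains no chore.}
All turns from $(i,0)$ on use (P2), and by (a) no turn of negative time is played. For $t\ge0$, the lot $L_j(s)$ has at most one item and was available at $(i,r)$, so \eqref{eq:next} holds. Integrating over $t\ge0$ gives
\[
    \frac{v_i(A_i)}{w_i}
    \ =\ \frac1{w_i}\sum_{r\ge0}v_i(L_i(r))
    \ \ge\ \frac1{w_j}\sum_{s>0}v_i(L_j(s))
    \ =\ \frac{v_i(A_j\setminus L_j(0))}{w_j}.
\]
If $v_i(L_j(0))\le0$, condition (i) follows. Otherwise $L_j(0)$ is acceptable, so it was taken under (P2). It is then a single item that is positive for $i$, and we have condition (ii).
\end{proof}

\subsection{Merging Part of an Acceptable Lot}\label{sec:merging}

Suppose now that some lot containing a chore is acceptable. Drop goods from this lot one at a time, for as long as some good can be dropped with the rest remaining acceptable. Call the resulting set $S$. It consists of one chore and at least one good, since a chore alone is not acceptable. Dropping any further good would leave a set that is negative for everyone. Equivalently,
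\begin{equation}\label{eq:minimal}
    v_i(g)>v_i(S)
    \qquad\text{for every agent $i$ and every good $g\in S$.}
\end{equation}
Let $\I/S$ be the instance in which the items of $S$ are replaced by one item $z$, with $v_i(z):=v_i(S)$ for all $i$. Since $S$ is acceptable, $z$ is a good, and $\I/S$ has one chore fewer than $\I$.

\begin{lemma}\label{lem:merging}
Replacing $z$ by $S$ in a sign-respecting WEF1 allocation of $\I/S$ gives a sign-respecting WEF1 allocation of $\I$.
\end{lemma}

\begin{proof}
The owner of $z$ values it nonnegatively, so by~\eqref{eq:minimal} she values every good in $S$ positively. Hence the new allocation is sign-respecting.

No bundle changes in value, so each condition in Definition~\ref{def:wef1} carries over unless it deletes $z$. Condition (iii) cannot delete $z$, because $z$ is nonnegative for its owner. If condition (ii) deletes $z$ for observer $i$, delete any good $g\in S$ instead. This suffices, since $v_i(g)>v_i(z)>0$ by~\eqref{eq:minimal}.
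\end{proof}

\subsection{Complete Algorithm and Proof}\label{sec:complete}

The two lemmas correspond to the two exits of Algorithm~\ref{alg:wef1}.

\begin{algorithm}[ht]
\caption{$\textsc{Allocate}(\I)$}\label{alg:wef1}
\begin{algorithmic}[1]
\State Play the picking sequence of Section~\ref{sec:picking} on $\I$, obtaining the allocation $A$.
\If{no lot containing a chore is acceptable}
    \State \Return $A$.
\EndIf
\State Shrink an acceptable lot containing a chore to a set $S$ as in Section~\ref{sec:merging}.
\State \Return $\textsc{Allocate}(\I/S)$, with the new item replaced by $S$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on the number of chores that the algorithm returns a sign-respecting WEF1 allocation. If no lot containing a chore is acceptable, and in particular if there are no chores, this follows from observation (b) and Lemma~\ref{lem:picking}. Otherwise it follows from the induction hypothesis for $\I/S$ and Lemma~\ref{lem:merging}.

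There are at most $m+1$ calls, each on at most $m$ items. By (b), a call only has to sort the $n(2m+1)$ turns with $|r|\le m$ and scan the remaining items at each of these turns that is played. Finding $S$ takes $O(m^2)$ tests of acceptability. Every number used is a time $r/w_i$ with $|r|\le m$ or a sum of at most $m$ input values, and so has polynomial length. The total running time is therefore polynomial.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The existence and efficient computation of WEF1 allocations for mixed manna follow from one dichotomy: a weighted picking sequence, started so that the chores are gone by time zero, either is fair or exposes a set of items that can be merged. The entitlements enter only through the spacing of the turns, and the merging step does not involve them.

Our argument concerns the WEF1 theorem alone and leaves aside the separate results of \citet{Teh26} on welfare and on weighted maximin shares. It also gives no efficiency guarantee beyond the sign-respecting property. Fractional Pareto optimality cannot be added, even with equal entitlements \citep{MS26}. Merging restricts the set of available allocations, so the question in \citep{Teh26} of combining WEF1 with ordinary Pareto optimality appears to call for a different approach.

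\end{document}
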